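\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\tot}{tot}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\#\mathrm{P}_1}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}

\begin{document}

\title[The constant term for magic cubes]{The constant term for magic cubes: the complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(n)$ be the number of $n\times n\times n$ arrays of nonnegative integers in which each of the $3n$ planes has sum $n^2$. This constant term is a value of the Ehrhart function of the three-index Birkhoff polytope. We prove that the sequence $M(n)$ is complete for Valiant's class $\SP$. Hence, unless $\mathrm{E}=\mathrm{NE}$, no formula or algorithm evaluates it in time polynomial in $n$. To our knowledge, this is the first classical counting sequence shown to be $\SP$-complete.
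\end{abstract}
\maketitle

\section{Introduction}

We first recall some symmetric constant terms that have been evaluated, and one that has resisted evaluation. We then describe our result on the three-index version of the latter.

With equal parameters, Dyson's identity \cite{Dyson} reads
\[
\CT_{\x}\prod_{1\le i\ne j\le n}(1-x_i/x_j)^a=\frac{(na)!}{(a!)^n}.
\]
There are $n$ variables, yet the answer can be computed in time polynomial in $n$ and $a$. The same holds for the $q$-analogue \cite{ZB} and for the Morris identity, which gives the volume of the Chan--Robbins--Yuen face of the Birkhoff polytope \cite{Zeil}.

No such answer is known for the Birkhoff polytope itself. Its Ehrhart polynomial
\[
H_n(t)=\CT_{\x,\y}\frac{\prod_{i=1}^n(x_iy_i)^{-t}}{\prod_{i,j=1}^n(1-x_iy_j)}
\]
counts the nonnegative integer $n\times n$ matrices with all line sums $t$. Beck and Pixton \cite{BP} computed it for $n\le9$. Xin, Zhang, Zhou and Zhong \cite{XZZZ} introduced the constant term algebra of type $A$ to organize such computations, and proposed extensions to other denominators and to $q$-analogues. Jiang, Xin, Zhang and Zhong \cite{JXZZ} have reached $n=14$. These methods take at least exponential time in $n$. It is natural to ask whether a constant term with so much symmetry can really be hard.

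We answer this question for three indices. A \emph{magic cube} here is an $n\times n\times n$ array of nonnegative integers such that the $3n$ planes obtained by fixing one index all have the same sum. The number of magic cubes with sum $n^2$ is
\begin{equation}\label{e-M}
M(n)=\CT_{\x,\y,\z}\frac{\prod_{i=1}^n(x_iy_iz_i)^{-n^2}}{\prod_{i,j,k=1}^n(1-x_iy_jz_k)}.
\end{equation}

Wilf \cite{Wilf} proposed judging a counting formula by the time needed to evaluate it; see Pak's survey \cite{Pak}. The appropriate class for sequences is Valiant's $\SP$ \cite{Valiant}, which consists of the $\#\mathrm P$ functions of an integer written in unary. It contains the numbers of Latin squares, of labelled posets and of self-avoiding walks, as well as $H_n(n)$. Our main result, Theorem~\ref{thm-main}, states that \emph{$M$ is $\SP$-complete}. Thus a polynomial time formula for \eqref{e-M} would give one for every sequence in this class, and would make deterministic and nondeterministic exponential time coincide. The proof also gives hardness for constant terms of type $A$ with factors $1-cx_i/x_j$ and a bounded number of parameters (Corollary~\ref{cor-A}).

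Two lines of earlier work are closest. Counting tables with \emph{arbitrary} margins is $\#\mathrm P$-complete. This was proved by Dyer, Kannan and Mount \cite{DKM} for two-way tables in binary, by De Loera and Onn \cite{DO} for three-way tables with line sums in unary, and by Panova \cite{Panova} for two-way tables in unary. In those problems a long list of margins carries the instance, whereas the input in \eqref{e-M} is one integer. On the other hand, $\SP$-complete sequences are known among subgraph counts \cite{Valiant}, context-free languages \cite{BGS} and first-order model counts \cite{BVGS}, and Garrabrant and Pak \cite{GP} proved a related result for permutation patterns. In those examples a machine is built into the definition of the sequence.

Our reduction writes the machine into the digits of $n$ in a prime base. A Lucas-type congruence turns the digits into a system of coupled arrays. From such systems we obtain constant terms of type $A$, and these count subsets of a cyclic group with forbidden differences. Several tools are borrowed: interpolation and Chinese remaindering in counting reductions \cite{Valiant,BW}, passage to the fixed points of a $p$-group (compare \cite{FJ}), Cook's tableau \cite{Cook}, and the relation between coefficients and sums over roots of unity, which is applied to $H_n(t)$ in \cite{JXZZ}.

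Section 2 fixes the notation and proves the congruence. Section 3 carries out the reduction.

\section{Notation and basic facts}

In this section we define patterns of coupled arrays and relate them to $M$.

Consider a quantity depending on a fixed number of integer parameters. We call it \emph{easy} if it can be computed in time polynomial in their absolute values. We call it \emph{accessible} if this can be done with an oracle for $M$, the queries being written in unary. Our aim is to show that every function in $\SP$ is accessible. The polynomials that we compute have a fixed number of variables and polynomially bounded degrees and bit sizes. Multiplication, exact division and interpolation of them therefore take polynomial time.

A \emph{pattern} $Q$ consists of a finite set of \emph{types} and a set of \emph{blocks}, each of which is a multiset of three types. Give each type $A$ a \emph{multiplicity} $n_A\ge0$, and take $n_A$ \emph{nodes} of type $A$ in each of the \emph{directions} $1,2,3$. A \emph{cell} is a triple of nodes, one in each direction, whose types form a block. In complexity statements the pattern is always fixed and the multiplicities are parameters.

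A \emph{filling} puts a nonnegative integer in each cell. The \emph{excess} of a set of cells is the sum of their entries minus their number. The \emph{degree} of a node is the sum of the entries in the cells containing it, and its \emph{excess} is the excess of these cells. A filling is \emph{balanced} if every node has excess $0$. Let $B(Q)$ be the number of balanced fillings. If there are $\nu$ cells, then a balanced filling has sum $\nu$, and the all-ones filling is balanced. Hence
\begin{equation}\label{e-size}
1\le B(Q)\le4^\nu.
\end{equation}
For example, the single block $\{A,A,A\}$ has $B(Q)=M(n_A)$.

We say that a block \emph{gives} the vector $\ba\in\Z^3$ to a type $A$ if $a_i$ is the excess of those cells of the block whose node in direction $i$ has type $A$. Write $\tot\ba=a_1+a_2+a_3$. The following facts are immediate.
\begin{itemize}
\item[(E)] The vectors that a block of excess $\epsilon$ gives to its distinct types add up to $(\epsilon,\epsilon,\epsilon)$. The vector given to a type that occurs once in the block has total $\epsilon$.
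\end{itemize}

A \emph{labelling} is a map $L$ from the types to a lattice $\Z^D$. Let $Q_\lambda$ be the pattern whose blocks are all the triples of types with label sum $\lambda$. A pattern is \emph{realizable} if it equals $Q_0$ for some injective labelling. When we enlarge a pattern, a \emph{new generator} means a basis vector adjoined to the lattice.

\begin{lem}\label{lem-real}
Let $L$ be an injective labelling under which each block of $Q$ has sum $0$. Suppose that a generator $g$ occurs in the labels only with coefficients $0,\pm1$, and that any two types with coefficients $1$ and $-1$ lie in a common block. Then every triple of sum $0$ in which some label involves $g$ is a block.

In particular, a realizable pattern remains realizable if we add a block of three distinct types, at least two of which are new.
\end{lem}
\begin{proof}
The coefficients of $g$ in such a triple are $1,-1,0$. The first two types lie in a block, and they determine the third by injectivity. To add $\{A,A',A''\}$ with $A',A''$ new, put $L(A')=g$ and $L(A'')=-g-L(A)$ for a new generator $g$. If $A$ is also new, first label it by another new generator.
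\end{proof}

The next lemma is our only direct use of the oracle.

\begin{lem}\label{lem-lucas}
For every fixed labelling, $W=\prod_\lambda B(Q_\lambda)$ is accessible.
\end{lem}
\begin{proof}
Apply a homomorphism $\Z^D\to\Z$ that separates the distinct sums of three labels, and then add a constant to all labels. This does not change $W$, so we may assume that the labels are nonnegative integers. Every triple $c$ of nodes, one in each direction, is a cell of exactly one $Q_\lambda$. Call $\lambda=\lambda(c)$ its level. Let $\nu$ be the number of triples, which we may assume positive. We claim that for each prime $P>2\nu$,
\begin{equation}\label{e-lucas}
M\Big(\sum_A n_AP^{L(A)}\Big)\equiv W\pmod P.
\end{equation}

In each direction, index the planes by the disjoint union of the groups $\Z/P^{L(u)}$, where $u$ runs over the nodes in that direction. The product of these groups over all nodes is a $P$-group acting on the magic cubes by translation of indices. Modulo $P$, it suffices to count its fixed points. A fixed array has one value $a_c$ for each triple $c$ of nodes. With $b_c=a_c-1\ge-1$, the conditions on the planes become
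\begin{equation}\label{e-fixed}
\sum_{c\ni u}P^{\lambda(c)}b_c=0\qquad\text{for every node }u.
\end{equation}
They hold if each level is balanced. We prove the converse by descending through the levels.

Suppose that the levels above $\Lambda$ are balanced, and discard them from \eqref{e-fixed}. Summing over the nodes in one direction gives $\sum_cP^{\lambda(c)}b_c=0$. Multiplying by $L(u)$ and summing over all nodes gives $\sum_c\lambda(c)P^{\lambda(c)}b_c=0$. Therefore
\[
\sum_{\lambda(c)<\Lambda}\big(\Lambda-\lambda(c)\big)P^{\lambda(c)}b_c=0.
\]
Each term is at least $-P^{\Lambda-1}$, so the absolute values of the terms add up to at most $2\nu P^{\Lambda-1}<P^\Lambda$. By \eqref{e-fixed}, the excess of each node at level $\Lambda$ has absolute value less than $1$, and hence vanishes. This proves \eqref{e-lucas}.

By \eqref{e-size}, $W\le4^\nu$. The first $2\nu+1$ primes above $2\nu$ have polynomial size, and the residues of $W$ modulo these primes determine it.
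\end{proof}

\section{The complexity of $M(n)$}

In this section we pass from balanced fillings to fillings with prescribed excesses, then to constant terms of type $A$, and finally to Turing machines.

\subsection{Prescribing excesses}

Fix a realizable pattern $Q$ with labelling $L$ and $\nu\ge1$ cells. Fix some types of multiplicity one, called \emph{ports}. Let $\bb=(\bb_p)$ assign a vector in $\Z^3$ to each port $p$. Denote by $F(\bb)$ the number of fillings in which the three nodes of each port $p$ have excesses $\bb_p$ and all other nodes have excess $0$. Thus $F(0)=B(Q)$. We show in three steps that $F(\bb)/F(0)$ is accessible.

If a filling counted by $F(\bb)$ has total excess $\epsilon$, then
\begin{equation}\label{e-cons}
\sum_p\bb_p=(\epsilon,\epsilon,\epsilon)\qquad\text{and}\qquad\sum_p(\tot\bb_p)L(p)=0.
\end{equation}
The second equation holds because every block has label sum $0$. If $\epsilon=0$, then the filling has sum $\nu$, so all entries of $\bb$ lie in $[-\nu,\nu]$.

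We need two ways of joining types $S,T$ of multiplicity one. A \emph{plain link} of size $N$ is a block $\{R,S,T\}$. A \emph{pointed link} of size $N$ with \emph{tip} $S$ is a pair of blocks $\{R,S,S\}$ and $\{R,T,U\}$. Here $R$ and $U$ are new types of multiplicities $N$ and $1$, and their nodes are required to have excess $0$.

\begin{lem}\label{lem-link}
A filling of a link gives some vector $\ba$ with $\tot\ba=0$ to $S$, and gives $-\ba$ to $T$. The number $\omega_N(\ba)$ of such fillings is easy and is symmetric in $a_1,a_2,a_3$. For $\tot\ba=0$, the following hold.
\begin{enumerate}
\item For a plain link, $\omega_N(\ba)>0$ if all $|a_i|\le N$, and $\omega_0(\ba)=0$ if $\ba\ne0$.
\item For a pointed link, $\omega_N(\ba)>0$ if and only if all $a_i\le N$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions on $R$ and $U$ force each block to have excess $0$, so the first assertion follows from (E). Symmetry is clear. The number $\omega_N(\ba)$ is a coefficient of the $N$th power of a fixed Laurent polynomial, so it is easy.

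In a plain link, a node of $R$ in direction $i$ contributes $0$ or $\pm(\be_j-\be_k)$ to $\ba$, where $\{i,j,k\}=\{1,2,3\}$ and the $\be_j$ are unit vectors. This gives (1).

In a pointed link, the cells of $\{R,S,S\}$ with $R$ in direction $i$ have sum $N-a_i$, so $a_i\le N$. Conversely, suppose that all $a_i\le N$. Then all $a_i\ge-2N$. The $3\times3$ matrix with rows $(2N+a_i)_i$, $(2N-a_i)_i$ and $(2N)_i$ is nonnegative with all line sums $6N$, so it is a sum of permutation matrices. Use their multiplicities as the sums of entries for the six assignments of directions to $R,T,U$. The $N$ nodes of $R$ in direction $i$ must then carry $(N-a_i)+(2N+a_i)=3N$ units in the two blocks together. Assigning three units to each node gives the required filling.
\end{proof}

\begin{lem}\label{lem-ring}
The ratio $F(\bb)/F(0)$ is accessible when $\tot\bb_p=0$ for every port $p$.
\end{lem}
\begin{proof}
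Arrange the ports cyclically as $p_1,\dots,p_k$. Join each $p_\gamma$ to $p_{\gamma+1}$ by a path
\[
p_\gamma=S_0,\ S_1,\ \dots,\ S_{19}=p_{\gamma+1}
\]
with new inner types of multiplicity one. The $j$th link joins $S_{j-1}$ to $S_j$, and its new types are denoted by $R_j$ and, if present, $U_j$. Link $2$ is pointed with tip $S_1$, link $4$ is pointed with tip $S_4$, and the others are plain. Call the enlarged pattern $\widetilde Q$.

\emph{Realizability.} On each path, label $S_1,\dots,S_{18}$ by new generators $g_1,\dots,g_{18}$. The other labels are determined by the blocks, and all labels are distinct. Lemma~\ref{lem-real} applies to $g_j$ for $j\ne1,4$. The generator $g_1$ occurs in $S_1,R_1,U_2,R_2$ with coefficients $1,-1,2,-2$. So a triple of sum $0$ involving $g_1$ contains $\{S_1,R_1\}$ or $\{U_2,R_2\}$, or it is $\{S_1,S_1,R_2\}$ or $\{U_2,R_1,R_1\}$. In the first three cases it is a block. The last is impossible, since its sum involves $-g_2$. The same argument applies to $g_4$. Thus $\widetilde Q=\widetilde Q_0$.

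\emph{Fluxes.} In a balanced filling of $\widetilde Q$, Lemma~\ref{lem-link} shows that each link of path $\gamma$ gives the same vector $\ba_\gamma$ to its left end. We call it the flux. Then
\begin{equation}\label{e-ring}
B(\widetilde Q)=\sum_{\ba_1,\dots,\ba_k}F\big((\ba_{\gamma-1}-\ba_\gamma)_\gamma\big)\prod_{\gamma=1}^kw_\gamma(\ba_\gamma),
\end{equation}
where the easy number $w_\gamma$ is the product of the counts for the links of path $\gamma$.

\emph{Removing the other levels.} Let $J=\{6,8,\dots,18\}$. For $I\subseteq J$, a subscript $I$ will mean that on every path the links with index in $I$ are given size $0$.

Let $\lambda\ne0$ be a sum of three labels. It involves at most six new generators. Since $|J|=7$, there is a $j\in J$ such that $\lambda$ involves neither $g_{j-1}$ nor $g_j$ of any path. A triple of sum $\lambda$ containing $R_j$ would have to contain $S_{j-1}$ and $S_j$, and so would have sum $0$. Hence no $R_j$ occurs in a block of $\widetilde Q_\lambda$, and $B_I(\widetilde Q_\lambda)$ does not depend on whether $j\in I$. It follows that
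\[
\prod_{I\subseteq J}W_I^{(-1)^{|I|}}=\prod_{I\subseteq J}B_I(\widetilde Q)^{(-1)^{|I|}}.
\]
If $I\ne\emptyset$, then all fluxes vanish, so $B_I(\widetilde Q)$ is $F(0)$ times an easy positive number. By Lemma~\ref{lem-lucas}, $B(\widetilde Q)/F(0)$ is accessible.

\emph{Inversion.} Put $\Gamma=(2k+2)\nu$ and give the plain links size $2\Gamma$. Consider the orbits, under permutation of coordinates, of the integer vectors in $[-2\Gamma,2\Gamma]^3$ with total $0$. An orbit $O$ is determined by its largest coordinate $\max O$ and its smallest coordinate $\min O$. Give links $2$ and $4$ of a path the sizes $\max O$ and $-\min O$. Then $w_\gamma$ is constant on orbits and positive on $O$. It vanishes on $O'$ unless $\max O'\le\max O$ and $\min O'\ge\min O$. These weights therefore form an invertible triangular matrix. Inverting it for each path in \eqref{e-ring}, we find that
\begin{equation}\label{e-orbit}
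\frac1{F(0)}\sum_{\ba_1\in O_1,\dots,\ba_k\in O_k}F\big((\ba_{\gamma-1}-\ba_\gamma)_\gamma\big)
\end{equation}
is accessible for any orbits $O_1,\dots,O_k$.

By \eqref{e-cons}, we may assume that $\sum_p\bb_p=0$ and that the entries of $\bb$ lie in $[-\nu,\nu]$. Let $O_\gamma$ be the orbit of
\[
(\Gamma,0,-\Gamma)-\bb_{p_1}-\dots-\bb_{p_\gamma}.
\]
If two consecutive vectors of this form are permuted differently, then they differ by at least $\Gamma-2k\nu>\nu$ in some coordinate, and the term in \eqref{e-orbit} vanishes. Six terms remain. By the symmetry of the directions, \eqref{e-orbit} equals $6F(\bb)/F(0)$.
\end{proof}

The second step lets excess move from one port to another.

\begin{lem}\label{lem-supply}
The ratio $F(\bb)/F(0)$ is accessible when $\sum_p\tot\bb_p=0$.
\end{lem}
\begin{proof}
Fix a basis of the lattice of integer vectors $(m_p)$ with $\sum m_p=0$ and $\sum m_pL(p)=0$. By \eqref{e-cons}, we may assume that $(\tot\bb_p)$ belongs to this lattice. Let $N\ge1$ bound the absolute values of its coordinates in the basis.

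Write the negative of a basis vector as $\sum_{i=1}^h(\be_{p_i}-\be_{q_i})$ with ports $p_i\ne q_i$. Put $\delta_i=L(p_i)-L(q_i)$, so that $\delta_i\ne0$ and $\sum\delta_i=0$. For each $i$, attach a \emph{chain} with blocks
\[
\{R_j,S_{j-1},S_j\},\quad\{R_j,S'_{j-1},S'_j\}\qquad(1\le j\le4),
\]
where $S_0=p_i$ and $S'_0=q_i$. The types $S_j,S'_j$ have multiplicity one, $R_1,R_2,R_3$ have multiplicity $3N$, and $R_4$ has multiplicity $N$. Label $S_1,S_2,S_3$ by new generators. With one more new generator $g$, common to the $h$ chains, put
\begin{gather*}
L(S_4)=g+\delta_1+\dots+\delta_i,\qquad L(S'_j)=L(S_j)-(-1)^j\delta_i,\\
L(R_j)=-L(S_{j-1})-L(S_j).
\end{gather*}
Among the terminal types $S_4,S'_4$ of these chains, identify those with equal labels. In particular, $S_4$ of chain $i$ is $S'_4$ of chain $i+1$, cyclically. Do all this for each basis vector.

The enlarged pattern is realizable. Indeed, Lemma~\ref{lem-real} applies to the generators labelling $S_1,S_2,S_3$. A triple of sum $0$ involving none of them cannot contain a terminal type, because $g$ could not cancel. So it is a block of $Q$.

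Regard all the $S_j,S'_j$ as ports too. Consider the fillings in which each port has total excess $0$ over its three nodes and every other node has excess $0$. Record the excesses at the original ports by variables $\rho$. For each chain $\gamma$, record by $t_\gamma$ the sum of the degrees of the nodes of $S_1$ and $S_2$ in direction $1$. By Lemma~\ref{lem-ring}, the resulting Laurent polynomial $\Psi$ is accessible up to a positive constant factor.

Let $k_\gamma$ be the excess of $\{R_1,S_0,S_1\}$ in chain $\gamma$. The $j$th unprimed block then has excess $(-1)^{j-1}k_\gamma$, and the primed one has the opposite excess. Hence
\begin{equation}\label{e-supply}
\Psi=\sum_{\bk}F_{\bk}(\rho)\prod_\gamma w_\gamma(k_\gamma;\rho,t_\gamma).
\end{equation}
Here $\bk$ runs over the vectors for which the excesses cancel at each terminal type, and $w_\gamma$ is the easy generating polynomial of the chain. The polynomial $F_{\bk}$ is $\sum F(\bb')\rho^{\bb'}$ over all $\bb'$ with $(\tot\bb'_p)=-\sum_\gamma k_\gamma(\be_{p_\gamma}-\be_{q_\gamma})$. We may give all chains of one basis vector the same $k_\gamma$. So $F(\bb)$ is a coefficient of some $F_{\bk}$ with all $|k_\gamma|\le N$, and $F(0)$ is a coefficient of $F_0$.

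Each block containing $R_4$ has $6N$ cells, so $w_\gamma=0$ unless $|k_\gamma|\le6N$. In this range we claim that $w_\gamma$ has degree exactly $54N+k_\gamma$ in $t_\gamma$. The first three unprimed blocks have sums $18N+k_\gamma$, $18N-k_\gamma$ and $18N+k_\gamma$, and each cell has only one node in direction $1$. This gives the upper bound. For $j\le3$, the nodes of $R_j$ in directions $2$ and $3$ have total degree $24N$. So we can fill the unprimed block using only cells with $S_1$ or $S_2$ in direction $1$, and put the remaining degree of $R_j$ in the primed block. This attains the bound.

We can therefore find the $F_{\bk}$ from \eqref{e-supply} in decreasing lexicographic order of $\bk$. At each step, subtract the terms already found, extract the coefficient of $\prod t_\gamma^{54N+k_\gamma}$, and divide by the leading coefficients of the $w_\gamma$. The unknown constant factor cancels in $F(\bb)/F(0)$.
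\end{proof}

An \emph{outlet} at a type $A$ is a block consisting of $A$ and two new ports.

\begin{prop}\label{prop-ports}
The ratio $F(\bb)/F(0)$ is accessible for arbitrary $\bb$.
\end{prop}
\begin{proof}
By \eqref{e-cons}, we may assume that $\sum_p\tot\bb_p=3\epsilon$ with $\epsilon\in\Z$. Let $N=|\epsilon|+1$. Add a block $\{U,V,p\}$, where $U,V$ are new types of multiplicity $N$ and $p$ is a new port. Add outlets at $U$ and $V$, and a block of three new ports. The pattern remains realizable by Lemma~\ref{lem-real}.

Prescribe degree $0$ at the ports of the two outlets, and degree $2N(N+1)$ at each node of $p$. These three blocks then have total excess $-6N$. They have a positive number $\kappa$ of fillings: in $\{U,V,p\}$ one may put $2$ where the nodes of $U$ and $V$ have the same index, and $1$ elsewhere. In the last block, prescribe the degrees so that one cell has entry $6+6N-\epsilon$ and the other five are $0$. The total excess is now $0$, and the number of fillings is $\kappa F(\bb)$. The same construction, with the same $N$, gives $\kappa F(0)$ for the zero vector. Apply Lemma~\ref{lem-supply} to both and divide.
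\end{proof}

\subsection{The constant terms of type $A$}

In this subsection we compute a family of two-index constant terms. Fix $r$. Let $n,m_1,\dots,m_r$ be positive integers, and let $d,t_1,\dots,t_r$ be positive even integers with $nd=\sum m_jt_j$. Define
\begin{equation}\label{e-K}
K(\theta;c)=\CT_{\x,\y}\ \prod_{u=1}^nx_u^{-d}\prod_{j=1}^r\prod_{v=1}^{m_j}
\frac{y_{jv}^{-t_j}}{\prod_{u=1}^n\prod_{s=1}^4(1-c_{js}x_uy_{jv})^{\theta_{js}}}.
\end{equation}
For positive integers $\theta_{js}$, replacing each $y_{jv}$ by $1/y_{jv}$ gives a rational function of type $A$ with constants in its factors, as considered in \cite{XZZZ}. Let $p_k=\sum_ux_u^k$. Then
\begin{equation}\label{e-g}
K=[x_1^d\cdots x_n^d]\prod_{j=1}^rG_j^{m_j},\qquad
G_j=[y^{t_j}]\exp\sum_{k\ge1}\phi_j(k)\frac{p_ky^k}{k},
\end{equation}
where $\phi_j(k)=\sum_s\theta_{js}c_{js}^k$. Thus $K$ is a polynomial in the $8r$ variables $\theta_{js},c_{js}$, of degree at most $nd$ in each. Put $N_j=\sum_s\theta_{js}$.

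\begin{lem}\label{lem-large}
For positive integers $\theta_{js}$, the polynomial $K(\theta;c)$ in $c$ is accessible provided that $d\ge2\sum_jm_jN_j+10$ and $t_j\ge2nN_j+10$ for all $j$.
\end{lem}
\begin{proof}
Take the blocks $\{X,Y_j,Z_j\}$ for $1\le j\le r$, with multiplicities $n,m_j,N_j$. Call a node \emph{active} if it has type $X$ and direction $1$, type $Y_j$ and direction $2$, or type $Z_j$ and direction $3$. At each of these types $A$, attach five outlets and a block $\{A,A',p\}$ with a new type $A'$ and a new port $p$. Attach one outlet at $A'$. This pattern is realizable by Lemma~\ref{lem-real}.

A node of type $A$ lies in $10$ outlet cells and in $2n_{A'}$ cells of $\{A,A',p\}$. Choose the $n_{A'}$ so that the total number $d_A$ of cells containing it is
\[
d_X=d,\qquad d_{Y_j}=t_j,\qquad d_{Z_j}=D,
\]
where $D=2nd+6\sum N_j+2n\sum m_j+10$. Excess $0$ now means degree $d_A$.

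We prescribe the degrees at the ports as follows. Give degree $0$ to the nodes of $p$, so that $\{A,A',p\}$ is filled with zeros. For the outlet at $A'$, use the port degrees of any one filling that gives the nodes of $A'$ their full degree. For the fifth outlet at $A$, use those of a filling that gives degree $d_A$ to each inactive node and $0$ to each active node. By (E), the port degrees of an outlet determine what $A$ receives in each direction. So in every filling the inactive nodes use their whole degree in the fifth outlet, and the active nodes use none of it. These blocks thus contribute a fixed positive factor to $F$, and all other cells containing an inactive node are $0$.

For the $s$th outlet at $A$, where $s\le4$, choose one node of each port so that these two nodes form cells with the active nodes of $A$. Give them degree $e_{A,s}$, and give degree $0$ to the other four port nodes. Each active node then has one usable cell in this outlet, and these cells have sum $e_{A,s}$. Let $E(e)$ count the fillings of the cells that remain. If $e_{A,1}=n_Ad_A$ for all $A$ and the other $e_{A,s}$ vanish, then $E(e)=1$. Dividing by this case in Proposition~\ref{prop-ports} shows that $E(e)$ is accessible.

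Set $e_{A,s}=0$ for $A=X,Y_j$, and record $e_{Z_j,s}$ by a variable $v_{js}$. We obtain the accessible polynomial
\[
\mathcal E(v)=\Big[\prod_{j,w}z_{jw}^D\Big]\frac{\Phi(\z)}{\prod_{j,w,s}(1-z_{jw}v_{js})},
\]
where $1\le w\le N_j$ and
\[
\Phi(\z)=\Big[\prod_ux_u^d\prod_{j,i}y_{ji}^{t_j}\Big]\prod_{j,u,i,w}\frac1{1-x_uy_{ji}z_{jw}}
\]
is homogeneous of degree $nd\le D$. For a polynomial $\varphi$ of degree at most $D$, partial fractions give
\[
[z^D]\frac{\varphi(z)}{\prod_{s=1}^4(1-zv_s)}=\sum_{s=1}^4\frac{v_s^{D+3}\,\varphi(1/v_s)}{\prod_{s'\ne s}(v_s-v_{s'})}.
\]
Apply this to every $z_{jw}$, and put $V_j=\prod_{s<s'}(v_{js}-v_{js'})$. Then
\[
\mathcal E(v)\prod_jV_j^{N_j}=\sum_{\theta'}v^{D\theta'}A_{\theta'}(v)\,K(\theta';1/v).
\]
The sum is over nonnegative integers $\theta'_{js}$ with $\sum_s\theta'_{js}=N_j$. Each $A_{\theta'}$ is an easy nonzero polynomial, homogeneous of degree $6N_j$ in $v_{j1},\dots,v_{j4}$. In the term indexed by $\theta'$, the exponent of $v_{js}$ lies between $D\theta'_{js}-nd$ and $D\theta'_{js}+6N_j$. By the choice of $D$, different terms have no monomial in common. We read off the term with $\theta'=\theta$ and divide by $v^{D\theta}A_\theta$.
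\end{proof}

Ehrhart theory now removes the lower bounds on $d$ and $t_j$.

\begin{prop}\label{prop-K}
The polynomial $K(\theta;c)$, in both $\theta$ and $c$, is accessible.
\end{prop}
\begin{proof}
By interpolation, it suffices to treat positive integers $\theta_{js}$. Form a bipartite multigraph with $n$ left vertices and with $m_j$ right vertices of class $j$. Join each left vertex to each right vertex of class $j$ by $N_j$ edges, of which $\theta_{js}$ carry the variable $c_{js}$. Let $\kappa$ be the number of edges. Let $\mathcal P$ be the polytope of nonnegative edge weights with degree $d$ on the left and degree $t_j$ in class $j$. It is a lattice polytope by total unimodularity. The lattice points of $\sigma\mathcal P$, weighted by their monomials in $c$, add up to the polynomial $K_\sigma$ obtained from $K$ by replacing $d,t_j$ with $\sigma d,\sigma t_j$.

Consider a lattice simplex whose vertices have monomials $\mu_0,\dots,\mu_e$. The generating series in $w$ of the corresponding sums over its dilates has denominator $\prod(1-w\mu_i)$ and a numerator of degree at most $e$ \cite[Chapter 3]{BR}. By triangulation and inclusion--exclusion, the indicator function of $\mathcal P$ is an integer combination of those of lattice simplices contained in $\mathcal P$. Hence $(K_\sigma)_{\sigma\ge1}$ satisfies the linear recurrence with characteristic polynomial $\prod_\mu(w-\mu)^\kappa$, where $\mu$ runs over all monomials of degree $nd$ in $c$.

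As $r$ is fixed, this recurrence has polynomial order. The constant coefficient of its characteristic polynomial is a monomial up to sign, so it can be run backwards. Lemma~\ref{lem-large} gives $K_\sigma$ for all $\sigma$ above a polynomial bound, and we recover $K_1=K$.
\end{proof}

\subsection{The completeness of $M(n)$}

In this subsection we use only Proposition~\ref{prop-K}. Let $T$ be a positive even integer, let $\zeta=e^{2\pi\sqrt{-1}/T}$, and put
\[
\pi_e=\sum_{k=1}^{T-1}(1+\zeta^{ek})\,p_kp_{T-k}\qquad(e\in\Z/T).
\]
We compute exactly in the field $\mathbb Q(\zeta)$, whose degree is less than $T$.

\begin{lem}\label{lem-moments}
Let $\psi=\prod_j\psi_j^{m_j}$ have a fixed number of factors, where each $\psi_j$ is some $\pi_e$ or some $p_t$ with $t$ positive and even. Then the average of $\psi(\zeta^{\xi_1},\dots,\zeta^{\xi_n})$ over $\xi\in(\Z/T)^n$ is accessible.
\end{lem}
\begin{proof}
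We first obtain the coefficient of $(x_1\cdots x_n)^d$ in any such product of degree $nd$, for positive even $d$. Discard factors with $m_j=0$, and specialize \eqref{e-g} using a variable $q$.

For a factor $p_t$, take $t_j=t$, $\theta_j=(q-1,0,0,0)$ and $c_j=(1,1,1,1)$. Then
\[
G_j=(q-1)p_t/t+O\big((q-1)^2\big).
\]
For a factor $\pi_e$, take $t_j=T$, $\theta_j=(q^T,-1,q^T,-1)$ and $c_j=(1,q,\zeta^e,q\zeta^e)$. Then $\phi_j(k)=(q^T-q^k)(1+\zeta^{ek})$. This is divisible by $q-1$ and vanishes for $k=T$. Hence
\[
G_j=\frac12\sum_{k=1}^{T-1}\frac{\phi_j(k)\phi_j(T-k)}{k(T-k)}p_kp_{T-k}+O\big((q-1)^3\big)
=(q-1)^2\pi_e+O\big((q-1)^3\big).
\]
Up to a known nonzero constant, the desired coefficient is therefore a Taylor coefficient at $q=1$ of the specialized polynomial $K$.

Now $\psi$ is homogeneous. Its average is $0$ unless its degree is $\ell T$ for an integer $\ell$. In that case the average is $\sum_i\psi_{(i)}$, where $i=(i_1,\dots,i_n)$ has sum $\ell$ and $\psi_{(i)}$ is the coefficient of $\prod x_u^{Ti_u}$. For $k>\ell$, the multinomial theorem gives
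\[
\frac{(k!)^n}{(nk-\ell)!}\big[(x_1\cdots x_n)^{kT}\big]\,\psi\,p_T^{\,nk-\ell}
=\sum_i\psi_{(i)}\prod_{u=1}^nk(k-1)\cdots(k-i_u+1).
\]
The left side is accessible by the first part. The right side is a polynomial in $k$ of degree at most $\ell$, and its coefficient of $k^\ell$ is the average. We find it by interpolation.
\end{proof}

We next encode computations by subsets of a cyclic group.

\begin{lem}\label{lem-machine}
For each $f\in\SP$ there is a constant $\beta$ with the following property. Given $N\ge2$, one can compute in time polynomial in $N$ a positive even integer $h$, a set $\mathcal D$ of boundedly many nonzero residues modulo $T=\beta h$, and a set $\mathcal V\subseteq\{0,\dots,h\}^\beta$, such that exactly $hf(N)$ subsets of $\Z/T$ of size $h$ satisfy both conditions below.
\begin{enumerate}
\item No difference of two elements lies in $\mathcal D$.
\item The numbers of elements in the residue classes modulo $\beta$ form a vector in $\mathcal V$.
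\end{enumerate}
\end{lem}
\begin{proof}
There is a deterministic polynomial time one-tape machine such that $f(N)$ counts the binary strings $y$ of a given positive polynomial length for which it accepts the input consisting of $1^N$, a separator and $y$. Choose a polynomially bounded $w\equiv3\pmod5$, and use tape squares $0,\dots,w-1$. We may assume that the input and the head stay in the squares $2,\dots,w-3$, and that the machine starts and halts on square $2$, taking fewer than $w$ steps. Write the state into the scanned square, and repeat the halting configuration.

Concatenating $10w$ configurations gives a word $s_0\cdots s_{h-1}$ over a fixed alphabet, where $h=10w^2$. The words coming from accepted inputs are characterized by three conditions. The segment $s_0\cdots s_w$ is an initial configuration followed by a blank. For $j>w$, the symbol $s_j$ is a fixed function of $s_{j-w-1},s_{j-w},s_{j-w+1}$. Finally, $s_{h-w+2}$ contains the accepting state.

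We can thus cut $\{0,\dots,h-1\}$ into a fixed number $k$ of consecutive nonempty intervals $I_1=\{0\},I_2,\dots,I_k$, so that the conditions take this form: for $j\in I_i$, the quadruple $(s_j,s_{j-w-1},s_{j-w},s_{j-w+1})$, with indices modulo $h$, belongs to a set depending only on $i$.

Let $\Sigma$ be the fixed alphabet whose letters consist of a tag $i$, a quadruple allowed for $i$, and a colour in $\Z/5$, which must be $0$ if $i=1$. Impose the following rules on words in $\Sigma^{\Z/h}$.
\begin{itemize}
\item From one position to the next, the colour increases by $1$, and the tag increases by $0$ or $1$ modulo $k$.
\item For $e=w-1,w,w+1$, the quadruple at $j+e$ correctly records the first entry of the quadruple at $j$.
\item Tag $i$ occurs exactly $|I_i|$ times.
\end{itemize}
Rotate the unique tag $1$ to position $0$. The tags then mark the intervals $I_i$, and position $j$ has colour $j$. Hence exactly $hf(N)$ words obey the rules.

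The first two rules forbid certain ordered pairs $(a,b)$ of letters at the distances $e=1,w-1,w,w+1$. None of these distances is divisible by $5$, so we may also forbid all pairs $(a,a)$ there. At distance $e=0$, declare the pairs with $a\ne b$ forbidden.

Identify the letters with distinct powers of $2$, and let $\beta>2\max\Sigma$. Represent a word $(a_j)$ by the set $\{\beta j+a_j\}\subseteq\Z/T$. Let $\mathcal D$ consist of the residues $\beta e+b-a$ with $(a,b)$ forbidden at distance $e$. A residue of the form $\beta e+b-a$ determines $e$ modulo $h$ and $b-a$, and a nonzero difference of powers of $2$ determines the ordered pair. So condition (1) excludes exactly the forbidden pairs. Let $\mathcal V$ express the third rule and exclude residues outside $\Sigma$. A set satisfying (1) and (2) then has at most one letter at each position. If it has $h$ elements, it represents a word obeying the rules, and conversely.
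\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm-main}
The sequence $M(n)$ is $\SP$-complete under polynomial time Turing reductions.
\end{thm}
\begin{proof}
A magic cube with sum $n^2$ can be written down and checked in time polynomial in $n$, so $M\in\SP$.

Let $f\in\SP$, and take the data of Lemma~\ref{lem-machine}. For $\xi\in(\Z/T)^h$, put
\[
A_a=\#\{u:\xi_u\equiv a\bmod\beta\},\qquad D_e=\#\{(u,v):\xi_v-\xi_u=e\}.
\]
Exactly $h!\,hf(N)$ vectors $\xi$ satisfy
\[
D_0=h,\qquad D_e=0\quad(e\in\mathcal D),\qquad(A_a)_{a\in\Z/\beta}\in\mathcal V.
\]
These conditions involve boundedly many statistics with values in $\{0,\dots,h^2\}$. By Lagrange interpolation, their indicator function is a polynomial in the statistics, computable in polynomial time. At $x_u=\zeta^{\xi_u}$, orthogonality of characters gives
\[
A_a=\frac1\beta\sum_{k=1}^{\beta}\zeta^{-akh}p_{kh},\qquad\pi_e=T(D_0+D_e)-2h^2.
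\]
So the indicator is a linear combination of polynomially many monomials of polynomial degree in $p_h,p_{2h},\dots,p_{\beta h}$ and the $\pi_e$ with $e\in\mathcal D\cup\{0\}$. By Lemma~\ref{lem-moments} with $n=h$, its average $h!\,hf(N)/T^h$ is accessible. Hence so is $f(N)$.
\end{proof}

\begin{cor}
If $M(n)$ can be computed in time $n^{O(1)}$, then $\mathrm E=\mathrm{NE}$. If it can be computed in time $2^{(\log n)^{O(1)}}$, then $\mathrm{EXP}=\mathrm{NEXP}$.
\end{cor}
\begin{proof}
Writing the inputs of a language in $\mathrm{NE}$ in unary turns it into the set $\{N:f(N)>0\}$ for some $f\in\SP$; see \cite{Book}. By Theorem~\ref{thm-main}, the two hypotheses put this language in $\mathrm E$ and in $\mathrm{EXP}$ respectively. By padding, $\mathrm{NE}\subseteq\mathrm{EXP}$ implies $\mathrm{NEXP}=\mathrm{EXP}$.
\end{proof}

\begin{cor}\label{cor-A}
There is a fixed $r$ for which computing the polynomial \eqref{e-K} in $c$, given its positive integer parameters in unary, is $\SP$-hard.
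\end{cor}
\begin{proof}
Together with interpolation in $\theta$, this subsection reduces each $f\in\SP$ to \eqref{e-K} with at most $r(f)$ classes. Take $f=M$ and allow up to $r(M)$ classes.
\end{proof}

\section{Concluding remark}

Unless $\mathrm E=\mathrm{NE}$, the Ehrhart function of the three-index Birkhoff polytope has no evaluation like those of Dyson and Morris. The same applies to any expression with a bounded number of summations, polynomially bounded ranges and easy terms.

We have not settled the complexity of $H_n(t)$ itself. The congruence \eqref{e-lucas} has a two-index analogue, but there each level is a disjoint union of blocks, so the arrays are not coupled. Corollary~\ref{cor-A} shows that symmetric two-index constant terms can be hard once constants are allowed in the factors. We do not know whether this remains true when all $c_{js}=1$.

\end{document}
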